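\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}

\title{Distributed Convex Optimization with Arbitrarily Fast Time-Varying Cost Functions Using Only Gradients and Relative Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how continuous-time agents can track the minimizer of a sum of time-varying cost functions without communicating. Each agent measures the gradient of its own cost at its own position and the relative positions of its neighbors. For single-integrator dynamics and convex local costs with a strongly convex sum, a continuous static algorithm is designed whose tracking error decays at any prescribed rate. The local Hessians may be different and singular. No bound, known or unknown, is imposed on the size of the gradients or on how fast they change in time. The result is extended to switching graphs and to double-integrator and higher-order dynamics. Nonconvex local costs are also covered, provided that either curvature bounds are known or the speed of the optimal trajectory grows more slowly than a design function. Finally, three limitations of all communication-free algorithms with local measurements are proved. Finite-time tracking is impossible. In dimension two or more, the growth of the curvature must be restricted. With gradient measurements only, nonconvex local costs with unknown curvature bounds cannot be combined with arbitrary speed.
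\end{abstract}

\section{Introduction}

In distributed optimization, a network of agents minimizes a sum of cost functions although each agent has access to only one of them. When the agents are vehicles and the decision variable is their common location, the costs move with the environment and the minimizer becomes a trajectory. We ask how little the agents need to know, and how little must be assumed about the costs, for this trajectory to be tracked exactly.

Time-invariant costs have been treated by subgradient methods \cite{NO} and, in continuous time, by zero-gradient-sum and saddle-point flows \cite{LT,GC}. For time-varying costs, Rahili and Ren \cite{RR} obtained exact tracking for single and double integrators with signum-based algorithms that rely on sensing alone. Their theorems \cite[Secs.~III-B and IV-B]{RR} require identical invertible Hessians and a uniform bound on the differences between the agents' feedforward signals. Each agent must know its Hessian and the time derivative of its gradient. Their estimator-based algorithms admit different Hessians, at the price of communication and known bounds on derivatives of the costs.

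Several of these requirements have since been relaxed. Quadratic costs are studied in \cite{SYH}, and nonlinear agents in \cite{HZMR}. In \cite{SR,SXR}, a Hessian-dependent gain allows single integrators to handle different Hessians, as well as inequality constraints, by sensing alone. Each local cost there is uniformly strongly convex, and the time variation is bounded. In \cite{JWW1}, gains exchanged between neighbors remove the assumption on the feedforward signals for quadratic costs with bounded coefficients and rates. In \cite{JWW2}, only the sum has to be strongly convex, but neighbors exchange Hessian estimates and the coefficients and rates are again bounded. Hessian-free algorithms appear in \cite{ZGZ}, and a zeroth-order scheme with bounded error for a minimizer of bounded speed in \cite{LH}. For time-invariant gradient-feedback algorithms, exact tracking requires an internal model of the time variation \cite{BV}. We know of no communication-free algorithm for which exact tracking has been proved under unrestricted time variation.

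Our main tool is funnel control \cite{IRS}, in which a gain grows as an error approaches a prescribed boundary. Shrinking funnels give asymptotic tracking \cite{LTr,BIR}, and nested funnels handle higher-order dynamics \cite{BR,BIR}. Lee, Berger, Trenn, and Shim placed a funnel on every edge of a network \cite{LBTS1,LBTS2} and used this coupling for time-invariant distributed optimization. We borrow their coupling and place it, together with the local gradient, inside a second funnel at each node. The agents can then raise their gains independently without shifting the optimum.

The contributions of this paper are as follows. 1) For convex local costs, the assumptions of identical Hessians, invertible local Hessians, and bounded time variation are removed together. The algorithm uses no Hessian, time derivative, communication, or graph parameter, and its error is bounded explicitly at all times (Theorem~\ref{th:main}). 2) The result carries over to switching graphs and to integrators of any order, without relative velocities. 3) Nonconvex local costs are handled without communication in two complementary regimes. 4) One might hope that strong convexity alone suffices for exact tracking. We prove that it does not, and that no gradient-based algorithm covers both nonconvex regimes (Theorem~\ref{th:limits}).

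The paper proceeds as follows. Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:single} treats single integrators, first in a centralized and then in a distributed setting. Section~\ref{sec:double} treats double integrators and higher orders. Section~\ref{sec:limits} contains the impossibility results, and Section~\ref{sec:ex} an example and a discussion.

\section{Notations and Preliminaries}\label{sec:pre}

Let $\mathcal I=\{1,\dots,N\}$, and let $\norm{\cdot}$ be the Euclidean norm or its induced norm. Given $x_1,\dots,x_N\in\R^m$, we write $X$ for their stack and $\bar x$ for their mean, and similarly for other vectors. The gradient and Hessian of $f_i(x,t)$ with respect to $x$ are $\nabla f_i$ and $H_i$. The letter $C$ stands for positive constants that do not depend on $t$ in the interval under consideration.

The agents interact over an undirected graph $\mathcal G=(\mathcal I,\mathcal E)$ with neighbor sets $N_i$, diameter $d$, and Laplacian $L$. A sum over $\mathcal E$ counts each edge once. If $c_{ij}=-c_{ji}$ and $c_i=\sum_{j\in N_i}c_{ij}$, then for all vectors $v_i$,
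\begin{equation}\label{eq:sbp}
\sum_i c_i=0,\qquad \sum_i c_i^Tv_i=\sum_{\mathcal E}c_{ij}^T(v_i-v_j).
\end{equation}

\begin{lemma}[\cite{GR}]\label{lem:lap}
If $\mathcal G$ is connected, the second smallest eigenvalue $\lambda_2[L]$ is positive, and $\sum_{\mathcal E}\norm{v_i-v_j}^2\ge\lambda_2[L]\sum_i\norm{v_i-\bar v}^2$ for all $v_i\in\R^m$.
\end{lemma}

On the open unit ball of $\R^m$ define
\[
b(z)=-\tfrac12\log(1-\norm z^2),\quad h(z)=\nabla b(z)=\frac{z}{1-\norm z^2}.
\]
The function $b$ is nonnegative and its Hessian is at least $I$. The function $h$ is odd, and
\begin{equation}\label{eq:zh}
z^Th(z)=(1-\norm z^2)^{-1}-1 .
\end{equation}
A \emph{design function} is a continuously differentiable $\varphi:[0,\infty)\to\R$ with $\varphi(0)=0$ and $\varphi(t)>0$ for $t>0$. Examples are $t$ and $e^t-1$. All agents use the same design function.

\section{Time-Varying Convex Optimization for Single-Integrator Dynamics}\label{sec:single}

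Let the agents obey
\begin{equation}\label{eq:single}
\dot x_i=u_i,\qquad x_i,u_i\in\R^m,\quad i\in\mathcal I .
\end{equation}
Agent $i$ has the local cost $f_i:\R^m\times[0,\infty)\to\R$, and the team cost is $\bar f=\frac1N\sum_if_i$.

\begin{assumption}\label{as:basic}
Each $f_i$ is differentiable in $x$, and $\nabla f_i$ is locally Lipschitz in $(x,t)$. The team cost $\bar f(\cdot,t)$ is $\mu(t)$-strongly convex, where $\mu$ is continuous and positive.
\end{assumption}

\begin{assumption}\label{as:convex}
Each $f_i(\cdot,t)$ is convex.
\end{assumption}

The algorithms of this section use only gradients. In analyzing them we may therefore normalize $f_i(0,t)=0$, which makes $f_i$ locally Lipschitz. Under Assumption~\ref{as:basic}, $\bar f(\cdot,t)$ has a unique minimizer $x^*(t)$, and
\begin{equation}\label{eq:sc}
\mu(t)\norm{x-x^*(t)}\le\norm{\nabla\bar f(x,t)} .
\end{equation}
Taking $x=0$ shows that $x^*$ is locally bounded. Taking $x=x^*(s)$ then shows that it is locally Lipschitz. The goal is
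\begin{equation}\label{eq:goal}
\lim_{t\to\infty}\,[x_i(t)-x^*(t)]=0,\qquad i\in\mathcal I .
\end{equation}

\subsection{Centralized Time-Varying Convex Optimization}

We begin with a lemma on gradient flows in which every block of coordinates has its own funnel gain. The usual funnel argument needs a sign-definite input matrix. Here that matrix is the Hessian, which may be singular or may not exist, so we use an integral estimate instead.

\begin{lemma}\label{lem:key}
Let $\mathcal O\subset\R^{Nm}\times(0,\infty)$ be open, with convex sections at each $t$. Let $F:\mathcal O\to\R$ be convex and differentiable in $X$, with $F$ and $\nabla F$ locally Lipschitz. Let $0<t_0<\omega<\infty$, and let $X(\cdot)$ be a locally Lipschitz curve on $[t_0,\omega)$ whose graph lies in a compact subset of $\mathcal O$. Put $e_i(t)=\nabla_{x_i}F(X(t),t)$. Suppose that $\varphi\norm{e_i}<1$ on $[t_0,\omega)$ and
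\[
\dot x_i=-h(\varphi e_i)+w_i\quad\text{a.e.},
\]
with bounded $w_i$. Then $\sup_{[t_0,\omega)}\varphi\norm{e_i}<1$ for all $i$.
\end{lemma}

\begin{proof}
The functions $F$ and $\nabla F$ are bounded and Lipschitz on a compact neighborhood of the graph. Let $\mathbf h$ be the stack of the $h(\varphi e_i)$, and let
\[
P=\sum_i(1-\varphi^2\norm{e_i}^2)^{-1}\ge1 .
\]
Then $\norm{\mathbf h}\le P$, so $\norm{\dot X}\le CP$ and $\norm{\dot e}\le CP$ a.e. By \eqref{eq:zh}, $e^T\mathbf h=(P-N)/\varphi$. Since $e$ and $w$ are bounded,
\[
\frac{d}{dt}F(X(t),t)\le e^T\dot X+C\le-\frac P\varphi+C\quad\text{a.e.}
\]
Because $F$ is bounded, it follows that $\int_{t_0}^\omega P\,dt<\infty$.

Next let $X$ and $e$ be differentiable at $t$, and put $\delta=X(t+\epsilon)-X(t)$ for small $\epsilon>0$. Convexity gives
\[
\delta^T\big[\nabla F(X(t+\epsilon),t)-\nabla F(X(t),t)\big]\ge0 .
\]
Replacing $t$ by $t+\epsilon$ in the time argument of the first gradient changes it by at most $C\epsilon$. Thus $\delta^T[e(t+\epsilon)-e(t)]\ge-C\epsilon\norm\delta$. Dividing by $\epsilon^2$ and letting $\epsilon\to0$ yields $\dot X^T\dot e\ge-C\norm{\dot X}$. Hence
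\[
\mathbf h^T\dot e=w^T\dot e-\dot X^T\dot e\le CP .
\]
The function $W=\sum_ib(\varphi e_i)$ therefore satisfies
\[
\dot W=\dot\varphi\,\mathbf h^Te+\varphi\,\mathbf h^T\dot e\le CP\quad\text{a.e.}
\]
As $P$ is integrable, $W$ is bounded, which is the claim.
\end{proof}

\begin{theorem}
Under Assumption~\ref{as:basic}, every solution of $\dot x=-h(\varphi\nabla\bar f(x,t))$ starting at $t=0$ exists on $[0,\infty)$ and satisfies $\norm{x-x^*}<1/(\mu\varphi)$ for $t>0$.
\end{theorem}

\begin{proof}
The right-hand side is locally Lipschitz on the set where $\varphi\norm{\nabla\bar f}<1$. This set contains every point $(x,0)$, and the bound holds on it by \eqref{eq:sc}. If a maximal solution ended at $\omega<\infty$, it would be bounded on $[\omega/2,\omega)$. By Lemma~\ref{lem:key} with one block, it would stay in a compact subset of this set, contradicting maximality.
\end{proof}

\subsection{Distributed Time-Varying Convex Optimization Using Gradients and Relative Positions}\label{sec:main}

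We propose the algorithm
\begin{equation}\label{eq:alg}
\begin{aligned}
u_i&=\alpha_i\triangleq-h(\varphi e_i),\\
e_i&=\nabla f_i(x_i,t)+\sum_{j\in N_i}h\big(\varphi\,(x_i-x_j)\big).
\end{aligned}
\end{equation}
Its domain $\mathcal D$ is the set of $(X,t)$, $t\ge0$, at which every argument of $h$ has norm less than one. This set is relatively open, and $\alpha$ is locally Lipschitz on it. Since $\varphi(0)=0$, it contains every initial condition.

The residual $e_i$ is the gradient with respect to $x_i$ of
\begin{equation}\label{eq:F}
F(X,t)=\sum_if_i(x_i,t)+\frac1\varphi\sum_{\mathcal E}b\big(\varphi\,(x_i-x_j)\big).
\end{equation}
By \eqref{eq:sbp}, $\sum_ie_i=\sum_i\nabla f_i(x_i,t)$. So if $\mathcal G$ is connected, every $(X,t)\in\mathcal D$ with $t>0$ satisfies
\begin{equation}\label{eq:two}
\max_{i,j}\norm{x_i-x_j}\le\frac d\varphi,\quad
\Big\|\frac1N\sum_i\nabla f_i(x_i,t)\Big\|\le\frac1\varphi .
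\end{equation}
Proposition~\ref{pr:conf} shows that the agents never leave $\mathcal D$, and Theorem~\ref{th:main} converts \eqref{eq:two} into a tracking bound. The following definition allows a perturbation, which is needed in Section~\ref{sec:double}.

\begin{definition}\label{def:conf}
A locally Lipschitz feedback $\alpha$ with relatively open domain $\mathcal D$ is \emph{confining} if the following holds for all $0<t_0<\omega<\infty$. Whenever a locally Lipschitz curve $X(\cdot)$ on $[t_0,\omega)$ has its graph in $\mathcal D$ and $w=\dot X-\alpha(X,t)$ is bounded, the graph lies in a compact subset of $\mathcal D$.
\end{definition}

A maximal solution with a finite end time leaves every compact subset of $\mathcal D$. Hence a confining feedback has unique solutions on $[0,\infty)$, and they remain in $\mathcal D$.

\begin{prop}\label{pr:conf}
If $\mathcal G$ is connected and Assumptions~\ref{as:basic} and~\ref{as:convex} hold, then \eqref{eq:alg} is confining.
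\end{prop}

\begin{proof}
Consider a curve as in Definition~\ref{def:conf}. On $[t_0,\omega]$, both $\varphi$ and $\mu$ are bounded and bounded away from zero.

\textbf{Step 1: $X$ is bounded.} Put $y=x_1$ and $\delta_i=x_i-y$. By \eqref{eq:two}, the $\delta_i$ are bounded. Convexity gives
\begin{align*}
2f_i(y/2,t)&\le f_i(x_i,t)+f_i(-\delta_i,t),\\
f_i(x_i,t)&\le f_i(\delta_i,t)+\nabla f_i(x_i,t)^Ty .
\end{align*}
Averaging over $i$ and using \eqref{eq:two}, we get $2\bar f(y/2,t)\le C+C\norm y$. Strong convexity gives $\bar f(y/2,t)\ge\frac\mu8\norm y^2-C\norm y$. Hence $y$ is bounded.

\textbf{Step 2: the edges stay away from their boundaries.} Put $\sigma_{ij}=\varphi\,(x_i-x_j)$. By \eqref{eq:sbp} and Step 1,
\begin{equation}\label{eq:edge}
\sum_{\mathcal E}\sigma_{ij}^Th(\sigma_{ij})=\varphi\sum_i\big(e_i-\nabla f_i(x_i,t)\big)^T(x_i-x_1)\le C .
\end{equation}
By \eqref{eq:zh}, each term on the left is nonnegative and tends to infinity as $\norm{\sigma_{ij}}\to1$. The graph therefore lies in a compact subset of
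\[
\mathcal O=\{(X,t):\ t>0,\ \varphi\norm{x_i-x_j}<1\text{ on }\mathcal E\}.
\]

\textbf{Step 3: the residuals stay away from their boundaries.} The sections of $\mathcal O$ are convex, and $F$ in \eqref{eq:F} is convex on them. Lemma~\ref{lem:key} gives $\sup\varphi\norm{e_i}<1$. Together with Steps 1 and 2, this places the graph in a compact subset of $\mathcal D$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\mathcal G$ be connected, and let Assumptions~\ref{as:basic} and~\ref{as:convex} hold. For every initial condition, \eqref{eq:single} with \eqref{eq:alg} has a unique solution on $[0,\infty)$. Fix $R\in(0,\infty]$, and let $\ell(t)$ be a Lipschitz constant of all $\nabla f_i(\cdot,t)$ on the closed ball of radius $2R$ about $x^*(t)$. Then, for all $t>0$ and $i\in\mathcal I$,
\begin{equation}\label{eq:bound}
\min\{R,\norm{x_i-x^*}\}\le\frac1\varphi\Big(\frac2\mu+d\sqrt{\frac\ell\mu}\Big).
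\end{equation}
In particular, \eqref{eq:goal} holds if $1/\mu=o(\varphi)$ and $\ell/\mu=o(\varphi^2)$. If $m=1$, or if the costs are quadratic with a common Hessian, then regardless of $\ell$,
\begin{equation}\label{eq:special}
\norm{x_i-x^*}\le\frac1\varphi\Big(\frac1\mu+d\Big).
\end{equation}
\end{theorem}

\begin{proof}
Existence, uniqueness, and \eqref{eq:two} follow from Proposition~\ref{pr:conf}. The rest uses only \eqref{eq:two} at a fixed time, so we suppress $t$. Put $\rho=1/\varphi$ and $\Delta=d/\varphi$. Fix an agent $k$, and let $\delta_i=x_i-x_k$ and $s=\min\{R,\norm{x_k-x^*}\}$.

Since $\ell\ge\mu$, \eqref{eq:bound} is trivial if $\Delta>R$ or $s=0$. Otherwise let $\nu$ be the unit vector from $x^*$ toward $x_k$, and put $z=x^*+s\nu$. Both $z$ and $z+\delta_i$ lie in the ball of radius $2R$ about $x^*$. With $g_i=\nabla f_i(z+\delta_i)$, the Lipschitz bound and convexity give
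\begin{align*}
f_i(z)&\le f_i(z+\delta_i)-g_i^T\delta_i+\tfrac\ell2\Delta^2,\\
f_i(x^*)&\ge f_i(z+\delta_i)-g_i^T(s\nu+\delta_i).
\end{align*}
The vector $x_i-(z+\delta_i)$ is a nonnegative multiple of $\nu$, so monotonicity of $\nabla f_i$ gives $\nu^Tg_i\le\nu^T\nabla f_i(x_i)$. Subtracting the two inequalities, averaging over $i$, and using \eqref{eq:two}, we obtain
\[
\tfrac\mu2s^2\le\bar f(z)-\bar f(x^*)\le\rho s+\tfrac\ell2\Delta^2 .
\]
Thus $s\le2\rho/\mu+\Delta\sqrt{\ell/\mu}$, which is \eqref{eq:bound}.

Now let $m=1$ and $x_k-\Delta>x^*$. Every $x_i$ is at least $x_k-\Delta$, so
\[
\rho\ge\tfrac1N\textstyle\sum_i\nabla f_i(x_i)\ge\nabla\bar f(x_k-\Delta)\ge\mu(x_k-\Delta-x^*).
\]
The case $x_k+\Delta<x^*$ is symmetric, and \eqref{eq:special} follows. For quadratic costs with common Hessian $H$, we have $\frac1N\sum_i\nabla f_i(x_i)=H(\bar x-x^*)$. Hence $\norm{\bar x-x^*}\le\rho/\mu$, and \eqref{eq:special} follows again.
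\end{proof}

\begin{remark}
Neither the size of $\nabla f_i$ nor its time variation enters \eqref{eq:bound}. If $\ell$ and $1/\mu$ are bounded by unknown constants, any $\varphi\to\infty$ achieves \eqref{eq:goal} with error $O(1/\varphi)$. If they are unbounded, it suffices that $\varphi$ grow fast enough.
\end{remark}

\begin{remark}
Bound \eqref{eq:special} covers the identical-Hessian setting of \cite[Sec.~III-B]{RR} without the boundedness assumption made there. A condition on $\mu$ is tacitly needed in that setting too. For $f_i=\frac12e^{-t}x^2$ and equal initial positions, the control input of \cite{RR} vanishes identically, and the agents do not approach $x^*=0$.
\end{remark}

\begin{remark}\label{rem:inputs}
Although $\varphi$ is unbounded, the inputs need not be. Appendix~\ref{app} shows that they remain bounded for strongly convex local costs with bounded data.
\end{remark}

\subsection{Distributed Time-Varying Convex Optimization Under Switching Graphs}\label{sec:switch}

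Let $\mathcal G(t)$ be piecewise constant and right continuous. Its switching times $t_k>0$ are separated by a positive dwell time, which the agents need not know. Edges present from $t=0$ have weight $a_{ij}=1$. When an edge appears at $t_k$, both of its endpoints give it the weight
\[
a_{ij}(t)=\min\Big\{1,\ \frac1{1+\varphi(t_k)\norm{x_i(t_k)-x_j(t_k)}}+\int_{t_k}^t\varphi\Big\}
\]
for as long as it exists. In \eqref{eq:alg} we now use
\begin{equation}\label{eq:sw}
e_i=\nabla f_i(x_i,t)+\zeta_i+\sum_{j\in N_i(t)}h\big(a_{ij}\varphi\,(x_i-x_j)\big).
\end{equation}
The offset $\zeta_i$ starts at zero and is constant between switches. At a switch, agent $i$ resets it so that $e_i$ does not jump.

\begin{theorem}\label{th:switch}
Let $\mathcal G(t)$ be connected for all $t$, let Assumptions~\ref{as:basic} and~\ref{as:convex} hold, and let $\varphi\to\infty$. Then \eqref{eq:single} with \eqref{eq:alg} and \eqref{eq:sw} has a unique solution on $[0,\infty)$. For all large $t$, the bounds of Theorem~\ref{th:main} hold with $d$ replaced by $N(N-1)$.
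\end{theorem}

\begin{proof}
The coupling terms sum to zero before and after each switch, so $\sum_i\zeta_i=0$ at all times. The costs $f_i+\zeta_i^Tx$ thus have the same team cost and the same $\ell$ as the $f_i$.

Between switches, the proof of Proposition~\ref{pr:conf} applies to these costs, with $\varphi$ replaced on each edge by the positive Lipschitz function $a_{ij}\varphi\le\varphi$. The solution therefore reaches the next switch strictly inside the domain. It is still inside afterwards, because $e_i$ does not jump and every new edge has $a_{ij}\varphi\norm{x_i-x_j}<1$. So it exists for all time, and the second inequality of \eqref{eq:two} holds.

For large $k$ we have $\int_{t_{k-1}}^{t_k}\varphi\ge1$, so all old edges have weight one at $t_k$. Then $\varphi\norm{x_i-x_j}\le N-1$ at $t_k$ for all $i,j$, and the new edges start with weight at least $1/N$. Hence all weights are eventually at least $1/N$, which is also true if there are only finitely many switches. This gives the first inequality of \eqref{eq:two} with $d=N(N-1)$, and the proof of Theorem~\ref{th:main} applies.
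\end{proof}

\subsection{Distributed Time-Varying Convex Optimization With Nonconvex Local Costs}\label{sec:nonconvex}

We return to a fixed graph and replace Assumption~\ref{as:convex} by the following.

\begin{assumption}\label{as:lip}
Each $\nabla f_i(\cdot,t)$ is $\ell(t)$-Lipschitz on $\R^m$, where $\ell$ is continuous.
\end{assumption}

If curvature bounds are available when $\varphi$ is chosen, the time variation can remain arbitrary.

\begin{theorem}\label{th:known}
Let $\mathcal G$ be connected, and let Assumptions~\ref{as:basic} and~\ref{as:lip} hold. Suppose that each $H_i(\cdot,t)$ exists and is $M(t)$-Lipschitz, and that
\begin{equation}\label{eq:cond}
\varphi\ge\max\Big\{\frac{2dM}\mu,\ \frac{3\ell^2}{\mu\lambda_2[L]}\Big\}\quad\text{for }t\ge1 .
\end{equation}
Let $\kappa(t)\ge0$ be Lipschitz, with $\kappa\ge\ell$ on $[0,1]$ and $\kappa=0$ on $[2,\infty)$. Then \eqref{eq:alg}, applied to the costs $f_i+\frac\kappa2\norm x^2$, is confining, and its solutions satisfy
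\[
\norm{x_i-x^*}\le\frac{1+d\ell}{\mu\varphi}\quad\text{for }t\ge2 .
\]
\end{theorem}

\begin{proof}
Applying \eqref{eq:two} to the modified costs gives, on $\mathcal D$,
\[
\norm{\nabla\bar f(x_i,t)+\kappa x_i}\le\frac{1+d(\ell+\kappa)}\varphi .
\]
By strong convexity, this yields both the error bound and Step 1 of Proposition~\ref{pr:conf}. Steps 2 and 3 then apply once the function $F$ built from the modified costs is shown to be convex on the sections of $\mathcal O$.

For $t\le1$ the modified costs are themselves convex. For $t\ge1$, \eqref{eq:cond} gives
\[
\frac1N\sum_iH_i(x_i,t)\ge\Big(\mu-\frac{dM}\varphi\Big)I\ge\frac\mu2I\quad\text{on }\mathcal O .
\]
Write $v_i=\bar v+\tilde v_i$. By Lemma~\ref{lem:lap} and $\nabla^2b\ge I$,
\begin{align*}
v^T\nabla^2F\,v&\ge\tfrac{N\mu}2\norm{\bar v}^2-2\ell\sqrt N\norm{\bar v}\norm{\tilde v}\\
&\quad+(\varphi\lambda_2[L]-\ell)\norm{\tilde v}^2\\
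&\ge\big(\varphi\lambda_2[L]-\ell-2\ell^2/\mu\big)\norm{\tilde v}^2 .
\end{align*}
This is nonnegative by \eqref{eq:cond} and $\ell\ge\mu$.
\end{proof}

If no curvature bounds are available, we drop the outer funnel and use
\begin{equation}\label{eq:soft}
u_i=\alpha_i\triangleq-\varphi e_i ,
\end{equation}
with $e_i$ from \eqref{eq:alg}. This is the coupling of \cite{LBTS1,LBTS2} with an added growing gain.

\begin{theorem}\label{th:soft}
Let $\mathcal G$ be connected, and let Assumptions~\ref{as:basic} and~\ref{as:lip} hold. Then \eqref{eq:soft} is confining. Its solutions satisfy \eqref{eq:goal} if $1+\ell+\norm{\dot x^*}=o(\mu\varphi)$.
\end{theorem}

\begin{proof}
Let $\dot X=\alpha+w$. The first inequality of \eqref{eq:two} holds on the domain, and $\dot{\bar x}=-\frac\varphi N\sum_i\nabla f_i(x_i,t)+\bar w$. So $\xi=\norm{\bar x-x^*}$ satisfies
\begin{equation}\label{eq:xi}
\dot\xi\le-\mu\varphi\xi+d\ell+\norm{\dot x^*}+\norm{\bar w}
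\end{equation}
at almost every $t$ with $\xi>0$. In the setting of Definition~\ref{def:conf}, $X$ is therefore bounded. Put $c_i=e_i-\nabla f_i(x_i,t)$ and $W=\sum_{\mathcal E}b(\varphi\,(x_i-x_j))$. By \eqref{eq:sbp},
\[
\dot W=c^T(\dot\varphi X+\varphi\dot X)\le C\norm c-\varphi^2\norm c^2\le C .
\]
Thus $W$ is bounded on $[t_0,\omega)$, and \eqref{eq:soft} is confining.

Now let the growth condition hold, and let $\norm{w_i}\le1/\varphi$, which includes $w=0$. Then $\mu\varphi\to\infty$, and $\varphi\to\infty$ because $\ell\ge\mu$. For each $\epsilon>0$ and all large $t$, \eqref{eq:xi} gives $\dot\xi\le-\mu\varphi(\xi-\epsilon)$. Hence $\xi\to0$. Since $\norm{x_i-\bar x}\le d/\varphi$, \eqref{eq:goal} follows.
\end{proof}

\section{Time-Varying Convex Optimization for Double-Integrator and Higher-Order Dynamics}\label{sec:double}

Let $\alpha_i$ be one of the feedbacks of Section~\ref{sec:single}. For the dynamics $\dot x_i=v_i$, $\dot v_i=u_i$, we propose
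\begin{equation}\label{eq:dbl}
u_i=-h\big(\varphi\,(v_i-\alpha_i)\big).
\end{equation}
The only additional measurement is the agent's own velocity. More generally, for $x_i^{(r)}=u_i$ with $r\ge2$, we nest funnels as in \cite{BR,BIR}:
\begin{equation}\label{eq:high}
\alpha_i^1=\alpha_i,\quad\alpha_i^{k+1}=-h\big(\varphi\,(x_i^{(k)}-\alpha_i^k)\big),\quad u_i=\alpha_i^r .
\end{equation}

\begin{theorem}\label{th:high}
Under the hypotheses of Theorem~\ref{th:main}, \ref{th:switch}, \ref{th:known}, or \ref{th:soft}, use the corresponding $\alpha_i$ in \eqref{eq:high}. Then, for every $r\ge2$ and every initial condition, the closed loop has a unique solution on $[0,\infty)$, and the tracking conclusions of that theorem hold unchanged.
\end{theorem}

\begin{proof}
Suppose that the graph is fixed and that a maximal solution ends at $\omega<\infty$. Put $t_0=\omega/2$. Let $Y^k$ be the stack of the $x_i^{(k)}$, and regard $\alpha^k$ as a function of time along the solution. Every argument of $h$ has norm less than one, so
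\[
\dot Y^{k-1}=\alpha^k+w^k,\qquad\norm{w_i^k}<1/\varphi,\qquad k=1,\dots,r,
\]
with $w^r=0$. We show by induction that each $\alpha^k$ is Lipschitz on $[t_0,\omega)$.

Since $\alpha$ is confining, $(X,t)$ stays in a compact subset of $\mathcal D$, on which $\alpha$ is bounded and Lipschitz. Hence $\dot X$ is bounded, and $\alpha^1$ is Lipschitz.

Let $\alpha^k$ be Lipschitz for some $k<r$, and extend it to a Lipschitz function on $(0,\infty)$. The curve $Y^k=\alpha^k+w^k$ is bounded. Lemma~\ref{lem:key} applies to it with $F(Y,t)=\frac12\norm{Y-\alpha^k(t)}^2$ and perturbation $w^{k+1}$. Thus the vectors $\varphi\,(x_i^{(k)}-\alpha_i^k)$ stay in a compact subset of the open unit ball. So $\alpha^{k+1}$ is bounded, $Y^k$ is Lipschitz, and therefore $\alpha^{k+1}$ is Lipschitz.

The whole state now has a limit at $\omega$ inside the domain of the closed loop, which contradicts maximality. For a switching graph, the same argument applies between switches. No $\alpha^k$ jumps at a switch, because $e_i$ does not.

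Finally, the tracking conclusions were derived only from $(X,t)\in\mathcal D$ and, in Theorem~\ref{th:soft}, from $\norm{\dot x_i-\alpha_i}\le1/\varphi$. Both properties hold here.
\end{proof}

\begin{remark}
Compared with \cite[Sec.~IV-B]{RR}, the algorithm \eqref{eq:dbl} with \eqref{eq:alg} needs no identical Hessians, bounded feedforward differences, relative velocities, or gain condition involving $\lambda_2[L]$. Theorem~\ref{th:high} concerns the goal \eqref{eq:goal} only. It does not assert the velocity consensus that is also obtained in \cite{RR}.
\end{remark}

\section{Limits of Distributed Time-Varying Convex Optimization Without Communication}\label{sec:limits}

We now show that the restrictions left in Section~\ref{sec:single} are not artifacts of our design. It suffices to consider two neighboring agents with fixed initial states. The proofs use the resisting-oracle idea of \cite{NY}: the costs are changed where the agents cannot observe the change.

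\begin{definition}\label{def:alg}
Let $\mathcal C$ be a class of pairs $f=(f_1,f_2)$ of costs. A \emph{sensing-based algorithm} on $\mathcal C$ assigns to every $f\in\mathcal C$ a locally Lipschitz trajectory $(x_1^f,x_2^f)$ on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item Let $f,g\in\mathcal C$. If $g_i=f_i$ near $(x_i^f(t),t)$ for $i=1,2$ and all $t<T$, then $f$ and $g$ have the same trajectory on $[0,T]$.
\item For all $f\in\mathcal C$ and $T\ge0$ there are $\eta\in(0,1]$ and $\beta>0$ as follows. If $g\in\mathcal C$ has $g_2=f_2$, has $g_1=f_1$ for $t\le T$, and gives $x_1^g=x_2^g$ on $[T,T+\eta]$, then $\norm{x_2^g(T+\eta)}\le\beta$.
\end{enumerate}
The algorithm is \emph{gradient-based} if the conclusion of 1) already holds when $\nabla g_i=\nabla f_i$ at $(x_i^f(t),t)$ for $i=1,2$ and all $t<T$.
\end{definition}

Property 1) allows memory and the measurement of all derivatives of $f_i$ at the agent's position. Property 2) holds whenever the motion of agent 2 is determined by its own cost and the history of $x_1-x_2$, since all $g$ in question then give the same $x_2^g$ up to time $T+\eta$. It also holds for sliding-mode laws with unique solutions. While $x_1=x_2$, agent 2 then obeys a locally bounded differential inclusion that does not involve $g_1$.

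We use three classes of pairs, all satisfying Assumption~\ref{as:basic} with $\mu=1$.
\begin{itemize}
\item $\mathcal Q$: $f_i=\frac12\norm{x-r_i(t)}^2$ with locally Lipschitz $r_i$.
\item $\mathcal S$: the $f_i$ are infinitely differentiable in $(x,t)$, and $H_i\ge I$.
\item $\mathcal B\supset\mathcal Q$: $H_1+H_2=2I$, and the second and third derivatives of the $f_i$ in $x$ are bounded on $\R^m\times[0,\infty)$.
\end{itemize}
Write $E^f(t)=\max_i\norm{x_i^f(t)-x^*(t)}$.

\begin{theorem}\label{th:limits}
The following statements hold.
\begin{enumerate}
\item[(a)] For every sensing-based algorithm on $\mathcal Q$, there is $f\in\mathcal Q$ with $E^f(t)>0$ at arbitrarily large times.
\item[(b)] Let $m\ge2$. For every sensing-based algorithm on $\mathcal S$, there is $f\in\mathcal S$ with $\limsup_{t\to\infty}E^f(t)=\infty$.
\item[(c)] For every gradient-based algorithm on $\mathcal B$, there is $f\in\mathcal Q$ with $\limsup_{t\to\infty}E^f(t)=\infty$.
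\end{enumerate}
\end{theorem}

\begin{proof}
Start from $f_1=f_2=\frac12\norm x^2$. At stage $n=1,2,\dots$, put $T=3n$ and modify the costs only for $t\in[T,T+2]$. We stay in $\mathcal S$ for (b), and in $\mathcal Q$ for (a) and (c). Stage $n$ will produce a time in $[T,T+1]$ at which the error is positive for (a), and at least $n$ for (b) and (c). The limiting pair belongs to the same class. By property 1), later stages do not change the trajectory before time $T+3$. It therefore suffices to describe one stage.

\textbf{Forcing a disagreement.} Take $\eta$ and $\beta$ from property 2) for the current pair. Let $\chi$ be smooth and supported in $[T,T+2]$, with $\chi(T+\eta)=1$. For $t\ge T$, replace the first cost by
\[
\tfrac12\norm{x-2(\beta+n)\chi(t)\nu_0}^2 ,
\]
where $\nu_0$ is a unit vector. Call the new pair $g$. Its minimizer at time $T+\eta$ has norm $\beta+n$. If $x_1^g=x_2^g$ on $[T,T+\eta]$, then $E^g(T+\eta)\ge n$ and the stage is complete. Otherwise $x_1^g(\tau)\ne x_2^g(\tau)$ for some $\tau\in(T,T+\eta)$. Then $E^g(\tau)>0$, which completes the stage for (a). For (b) and (c) we continue, writing
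\[
y=\tfrac12\big(x_1^g(\tau)+x_2^g(\tau)\big),\quad q=\tfrac12\big(x_1^g(\tau)-x_2^g(\tau)\big)\ne0 .
\]

\textbf{Part (b).} Choose a unit vector $\nu\perp q$, and define
\[
p_i(x)=1-\frac{\nu^T(x-y)}{n+1}+(-1)^i\,\frac{2q^T(x-y)}{\norm q^2},\quad i=1,2 .
\]
Then $p_i(x_i^g(\tau))=-1$. Let $\chi_0\ge0$ be smooth with $\chi_0(\tau)=1$, supported in a subinterval of $(T,T+\eta)$ on which $p_i(x_i^g(t))<0$ for both $i$. Let $\vartheta$ be a smooth convex function that vanishes on $(-\infty,0]$ and is positive elsewhere. For $A>0$, the pair
\[
g_i(x,t)+A\chi_0(t)\vartheta(p_i(x)),\qquad i=1,2,
\]
belongs to $\mathcal S$. It agrees with $g$ near the trajectory of $g$, so it has the same trajectory.

Let $x_A$ be its minimizer at time $\tau$. Both $p_i$ vanish at $y+(n+1)\nu$, so the minimum value is bounded independently of $A$. Hence $x_A$ is bounded and $\vartheta(p_i(x_A))=O(1/A)$. Every limit point $x$ of $x_A$ as $A\to\infty$ thus satisfies $p_1(x)+p_2(x)\le0$, that is, $\nu^T(x-y)\ge n+1$. Since $\nu^T(x_i^g(\tau)-y)=0$, the error at time $\tau$ is at least $n$ for large $A$.

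\textbf{Part (c).} Put $\nu=q/\norm q$. Choose disjoint compact intervals $J_1,J_2$, and times $\tau<\tau_1<\tau_2<T+\eta$, such that $\nu^Tx_i^g(t)$ stays in a compact subset $J_i'$ of the interior of $J_i$ for $t\in[\tau,\tau_1]$. Choose smooth compactly supported functions $\theta_1,\theta_2$ on $\R$ such that:
\begin{itemize}
\item $\theta_1=0$ on $J_1'\cup J_2'$;
\item $\theta_1\ge0$ on $J_1$, and $\theta_1=1$ at the endpoints of $J_1$;
\item $\theta_1\le0$ on $J_2$, and $\theta_1=-1$ at the endpoints of $J_2$;
\item $\theta_2=1$ on $J_1$, and $\theta_2=0$ on $J_2$.
\end{itemize}
Let $\chi_1$ increase smoothly from $0$ to $1$ on $[\tau,\tau_1]$, and $\chi_2$ on $[\tau_1,\tau_2]$, both being constant elsewhere. For $K>0$ put
\begin{gather*}
\theta(s,t)=K\big[\chi_1(t)\theta_1(s)+\chi_2(t)\theta_2(s)\big],\\
\hat g_i(x,t)=g_i(x,t)-(-1)^i\int_0^{\nu^Tx}\theta(s,t)\,ds .
\end{gather*}
Since $g\in\mathcal Q$, we have $\hat g\in\mathcal B$. Let $(\hat x_1,\hat x_2)$ be its trajectory. Up to time $\tau_1$, the gradients of $\hat g$ and $g$ agree along the trajectory of $g$, so the two trajectories agree on $[0,\tau_1]$.

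Let $t^*$ be the first time in $[\tau_1,\tau_2]$ at which some $\nu^T\hat x_i$ is an endpoint of $J_i$, and let $t^*=\tau_2$ if there is no such time. In either case $\nu^T\hat x_i(t^*)\in J_i$ for both $i$, and at time $t^*$,
\[
\theta(\nu^T\hat x_1,t^*)-\theta(\nu^T\hat x_2,t^*)\ge K .
\]
The quantity $\nu^T\nabla g_i(x,t)$ is bounded for $\nu^Tx\in J_i$ and $t\in[\tau_1,\tau_2]$, independently of $K$. So for large $K$,
\begin{equation}\label{eq:large}
\nu^T\big[\nabla\hat g_1(\hat x_1(t^*),t^*)+\nabla\hat g_2(\hat x_2(t^*),t^*)\big]\ge2n .
\end{equation}

Finally, define $r_i(t)=\hat x_i(t)-\nabla\hat g_i(\hat x_i(t),t)$ for $t\le t^*$. Let $r_i$ return linearly to zero on $[t^*,T+2]$ and vanish afterwards. The pair $\frac12\norm{x-r_i(t)}^2$ belongs to $\mathcal Q$ and equals $g$ for $t\le\tau_1$. It has the same gradients as $\hat g$ along $(\hat x_1,\hat x_2)$ up to time $t^*$, and hence the same trajectory on $[0,t^*]$. Its minimizer is $x^*=\frac12(r_1+r_2)$. By \eqref{eq:large}, $\nu^T[\frac12(\hat x_1+\hat x_2)-x^*]\ge n$ at time $t^*$. We take this pair as the outcome of the stage.
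\end{proof}

\begin{remark}
By (a), the prescribed decay in Theorem~\ref{th:main} cannot be improved to finite-time tracking. By (b), some restriction on the growth of $\ell(t)$ is unavoidable for $m\ge2$, even if all local derivatives are measured. By \eqref{eq:special}, none is needed for $m=1$. By (c), no gradient-based algorithm has both the arbitrary speed of Theorem~\ref{th:known} and the unknown constants of Theorem~\ref{th:soft}.
\end{remark}

\section{Example and Discussion}\label{sec:ex}

Consider six agents on a ring in the plane, with
\[
f_i(x,t)=\tfrac12\big(a_i^Tx-r_i(t)\big)^2,\quad a_i=\big(\cos\tfrac{i\pi}6,\ \sin\tfrac{i\pi}6\big)^T .
\]
The local Hessians are distinct and singular, and their average is $\frac12I$. Thus $\mu=\frac12$, $\ell=1$, and $d=3$. Take $\varphi=e^t-1$ and $R=\infty$. For single or double integrators and any initial condition, Theorems~\ref{th:main} and~\ref{th:high} give
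\[
\norm{x_i(t)-x^*(t)}\le\frac{4+3\sqrt2}{e^t-1},\qquad t>0 .
\]
This holds for all locally Lipschitz $r_i$, for instance $r_i(t)=e^{t^2}\sin(ie^t)$, which violates the boundedness assumptions of \cite{RR,SR,JWW1,JWW2}.

The generality has a price. The agents need a common clock and unconstrained inputs. Exact convergence uses an unbounded $\varphi$, so the measurements must become increasingly precise. In practice one would let $\varphi$ level off, and \eqref{eq:bound} then guarantees a prescribed finite accuracy, still independently of the time variation.

\section{Conclusions}

Agents that sense only their own gradients and their neighbors' relative positions can track the minimizer of a sum of convex costs at a prescribed rate, however fast the costs vary. This holds for integrators of any order and for switching graphs. The remaining restriction on curvature cannot be dropped. For nonconvex local costs, tracking is possible given either curvature bounds or a growth bound on the speed of the minimizer, and with gradient measurements alone it is impossible given neither. We leave open whether this last case can be solved by a continuous feedback that also measures Hessians or time derivatives of the gradients. Directed graphs, constraints, and collision avoidance have not been treated.

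\appendices
\section{}\label{app}

This appendix justifies Remark~\ref{rem:inputs}.

\begin{prop}
In Theorem~\ref{th:main}, suppose that each $f_i$ is $\mu_0$-strongly convex for a constant $\mu_0>0$, and that $\nabla f_i$ is continuously differentiable. Suppose that $\nabla f_i$, $H_i$, and $\partial_t\nabla f_i$ are bounded on $\{(x,t):\norm{x-x^*(t)}\le2\}$. If $\varphi\to\infty$ and $\dot\varphi/\varphi$ is bounded on $[1,\infty)$, then the inputs \eqref{eq:alg} are bounded on $[0,\infty)$.
\end{prop}

\begin{proof}
By \eqref{eq:bound} with $R=1$, there is $t_0\ge1$ such that $\norm{x_i-x^*}\le1$ and $\varphi\ge1$ for $t\ge t_0$. The inputs are continuous, so it suffices to consider $t\ge t_0$.

Since $\varphi\norm{x_i-x_1}\le d$, inequality \eqref{eq:edge} now holds with one constant for all $t\ge t_0$. So the $\sigma_{ij}$ stay in a fixed compact subset of the open unit ball. The partial time derivative of $h(\varphi\,(x_i-x_j))$ equals $(\dot\varphi/\varphi)\nabla^2b(\sigma_{ij})\sigma_{ij}$ and is therefore bounded. Hence $\norm{\partial_t\nabla F}\le C$ along the solution. Also $\nabla^2F\ge\mu_0I$ and $|\dot\varphi|\norm e\le C\varphi$. For $W=\sum_ib(\varphi e_i)$ we obtain
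\begin{align*}
\dot W&=-u^T\big[\dot\varphi e+\varphi(\nabla^2F\,u+\partial_t\nabla F)\big]\\
&\le\varphi\norm u\,(C-\mu_0\norm u).
\end{align*}
There is a constant $W_0$ such that $\norm u\le C/\mu_0$ implies $W\le W_0$. Thus $W$ decreases whenever it exceeds $W_0$, and $W\le\max\{W(t_0),W_0\}$. The vectors $\varphi e_i$ therefore stay in a compact subset of the open unit ball, and $u$ is bounded.
\end{proof}

\end{document}
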